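\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Corollary}[thm]{Corollary}
\newtheorem{Proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}

\title{Semisimplicity of the Small Quantum Cohomology\\ of Kronecker Moduli Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N(m;d,e)$ be the fine moduli space of stable representations of the $m$-Kronecker quiver with dimension vector $(d,e)$. Meng showed that $N(3;2,3)$ has semisimple small quantum cohomology. We prove this for $N(m;2,3)$ for every $m$, and for every odd $m$ we determine exactly which $N(m;2,e)$ have the property. We also show that it fails for a positive proportion of dimension vectors for each $m\geq3$, and that this proportion tends to $1$ as $m$ grows.
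\end{abstract}

\section{Introduction}

Dubrovin \cite{Du} predicted that a Fano manifold carries a full exceptional collection exactly when its big quantum cohomology is generically semisimple. The small quantum cohomology is called \emph{semisimple} if it is so at a general value of the quantum parameters. This stronger property holds for Grassmannians, but it depends delicately on the variety.

We study it for the Kronecker moduli spaces $N=N(m;d,e)$, with $m\geq 3$ and $\gcd(d,e)=1$. We always assume $\dim N>0$. Then $N$ is a Fano manifold of Picard number $1$, index $m$ and dimension $mde-d^2-e^2+1$ (see \cite[\S5]{BF}). For $d=1$ it is a Grassmannian.

Meng \cite{Me} computed the quantum cohomology of the sixfold $N(3;2,3)$ by counting lines, and found it to be semisimple. To our knowledge this is the only positive case known besides the Grassmannians. Belmans and Reineke \cite{BR} found an infinite family of non-semisimple spaces among the $N(m;2,e)$, using an obstruction coming from the Betti numbers. Our first result extends Meng's theorem and locates the boundary between the two behaviours.

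\begin{thm}\label{A}
Let $m\geq3$, let $e$ be odd with $0<e<2m$, and put $n=\min(e,2m-e)$. Assume that $m$ is odd or that $n\leq5$. Then $QH^*(N(m;2,e))$ is semisimple if and only if $m$ has no odd divisor $k$ with $5\leq k\leq n$. The ``only if'' part holds for all $m$ and $e$.
\end{thm}

So $QH^*(N(m;2,3))$ is semisimple for every $m$, and $QH^*(N(m;2,5))$ is semisimple exactly when $5\nmid m$. For a prime $m\geq5$, the only non-semisimple case with $d=2$ is $e=m$. The theorem also decides every $e$ when $m$ is divisible by $5$ or $7$.

The second result shows that larger dimension vectors behave differently. By duality and reflection \cite{Dr}, every $N$ is isomorphic to one with $(d,e)$ in
$$\mathcal F_m=\{(d,e)\text{ coprime}:\ d\leq e\leq md/2\}.$$
Let $\delta_m$ be the lower density in $\mathcal F_m$, ordered by $d$, of the pairs for which $QH^*(N(m;d,e))$ is not semisimple.

\begin{thm}\label{B}
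Let $m\geq 3$.
\begin{enumerate}
\item $QH^*(N(m;31,41))$ is not semisimple. Neither is $QH^*(N(m;d,e))$ for any coprime pair with $d\equiv e\equiv3\pmod{25}$ and $1.3\leq e/d\leq1.32$. In particular $\delta_m>0$.
\item $\delta_m\to1$ as $m\to\infty$.
\end{enumerate}
\end{thm}

The Betti number obstruction cannot detect these examples when $\gcd(m,de)=1$; see Remark \ref{betti}.

Both theorems rest on Proposition \ref{criterion}: $QH^*(N(m;d,e))$ is semisimple if and only if the equation
$$X^m+Y^m-1=XYZ$$
has no solution in the ring $\CC[t^2,t^3]$ with $\deg X=d$ and $\deg Y=e$. For $d=2$ we exclude solutions by a $2$-adic argument, which produces sums of roots of unity vanishing modulo $2$. For Theorem \ref{B} we construct solutions.

The criterion is derived from a presentation of the ring by Bethe equations (Theorem \ref{presentation}). This presentation is the one predicted by the abelian/non-abelian correspondence \cite{BCK}, and we claim no novelty for its form. See \cite{GK} for quiver flag varieties, \cite{On} for the related Vafa--Intriligator formula, and \cite{BPZ} for the polynomial form of the equations and their mutations. We deduce it from \cite{CK,We,Zh}. The relation between Kronecker moduli and rational curves on log Calabi--Yau surfaces goes back to \cite{GP,RW}, at the level of Euler characteristics.

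Two questions remain open. We expect Theorem \ref{A} to hold without its extra assumption, but we cannot prove the ``if'' part for even $m$ and $n\geq7$. Also, Corollary \ref{examples} shows that a pair $2\leq d<e$ can be semisimple for all $m$ only if $e=d+1$, and we do not know whether this happens for $d\geq3$.

\section{Geometry of the Quiver Moduli Spaces}

One auxiliary quiver will be needed in Section \ref{large}, so we allow several sources here. Take a quiver with one sink, and with $m_s\geq2$ arrows from each source $s$ to the sink. Fix positive dimensions $d_s$ at the sources and $e$ at the sink. Assume that
\begin{equation}\label{coprime}
e'\sum m_sd_s\neq e\sum m_sd'_s
\end{equation}
for every nonzero proper subdimension vector $(d'_s;e')$.

\begin{construction}[Abelianization]
Let $V$ be the representation space and $G=(\prod GL_{d_s}\times GL_e)/\Gm$. Let $T$ be the diagonal torus and $W$ the Weyl group. We linearize by $\det V$, which is the canonical stability. By \eqref{coprime}, $G$ and $T$ act freely on their semistable loci, and we put $M=V/\!/G$ and $M_T=V/\!/T$. Since $m_s\geq2$, the $T$-unstable locus has codimension at least $2$. Thus $M_T$ is a smooth toric Fano variety, and its invariant prime divisors correspond to the coordinates of $V$.

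Let $R=\CC[x_{si},y_j]/(\sum y_j)$ be the ring of functions on the Lie algebra of $T$. The weights of $V$ are the $y_j-x_{si}$, with multiplicity $m_s$. Let $\Delta\in R$ be the product of the positive roots. By \cite{ES}, the map $R^W\to H^*(M)$ is onto, and multiplication by $\Delta$ identifies $H^*(M)$ with the anti-invariant part of $H^*(M_T)$.
\end{construction}

\begin{construction}[Bethe scheme]
Put $P_s=\prod_i(t-x_{si})$ and $Q=\prod_j(t-y_j)$. Then $\operatorname{Spec}R^W$ parametrizes tuples of monic polynomials $(P_s,Q)$ up to translation of $t$. Let $\cB$ be the scheme of such tuples, together with units $a_s$ and $b$, satisfying
\begin{equation}\label{bethe}
Q^{m_s}\equiv a_s \pmod{P_s},\qquad \prod_sP_s^{m_s}\equiv b\pmod Q.
\end{equation}
Taking resultants shows that $\cB$ maps to
$$\Theta=\Big\{(a_s,b):\ \prod a_s^{d_s}=(-1)^{e\sum m_sd_s}\,b^e\Big\}.$$
So $\cO(\cB)=(R^W\otimes\cO(\Theta))/\mathcal J$, where $\mathcal J$ is generated by the coefficients of the remainders in \eqref{bethe}. Let $\mathcal I\subset R\otimes\cO(\Theta)$ be the ideal generated by all $Q(x_{si})^{m_s}-a_s$ and all $\prod_sP_s(y_j)^{m_s}-b$.
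\end{construction}

\begin{Proposition}\label{flat}
We have $\Delta\mathcal J\subset\mathcal I$, and $\cO(\cB)$ is a free $\cO(\Theta)$-module of rank $\dim H^*(M)$.
\end{Proposition}

\begin{proof}
The generators of $\mathcal I$ are the values of the remainders at the roots. Hence $\mathcal I\subset\mathcal JR$, and Cramer's rule for the Vandermonde matrices gives $\Delta\mathcal J\subset\mathcal I$. The anti-invariants of $R$ are $\Delta R^W$. So multiplication by $\Delta$ maps $\cO(\cB)$ onto the anti-invariant part of $(R\otimes\cO(\Theta))/\mathcal I$. This map is injective: if $f$ is invariant and $f\Delta\in\mathcal JR$, antisymmetrizing gives $f\in\mathcal J$.

We now use Batyrev's presentation for a toric Fano variety \cite{Ba,Gi}. After inverting the quantum parameters, $QH^*(M_T)$ is generated by $R$. The invariant divisors $D$ are invertible, and the relations are $\prod_D D^{D\cdot\lambda}=q^\lambda$ for the cocharacters $\lambda$ of $T$. It suffices to impose them for the coordinate cocharacters. These relations are the generators of $\mathcal I$, once $\Theta$ is viewed as a family of $W$-invariant quantum parameters. Therefore $(R\otimes\cO(\Theta))/\mathcal I\cong H^*(M_T)\otimes\cO(\Theta)$ as $W$-modules. Take anti-invariants.
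\end{proof}

\section{Quantum Cohomology Ring}

Now let there be one source, so that $M=N(m;d,e)$. We identify $\Theta$ with $\Gm$ by
$$a=(-1)^{d-1+me}q^e,\qquad b=(-1)^{e-1}q^d.$$
Write $D_{ij}=y_j-x_i$. The ample generator of $\operatorname{Pic}N$ is $H=\sum D_{ij}$, and $\deg q=m$. For a cocharacter $\beta$ of $T$, put $|\beta|=H(\beta)$ and $\epsilon(\beta)=(-1)^{\sum_{\rho>0}\rho(\beta)}$, where $\rho$ runs over the positive roots. Put also
$$c_\beta=\prod_{i,j}\left(\frac{\prod_{k\leq0}(D_{ij}+k\hbar)}{\prod_{k\leq D_{ij}(\beta)}(D_{ij}+k\hbar)}\right)^{m}\in H^*(M_T)[\hbar^{\pm1}].$$
This class vanishes unless $\beta$ is effective. For $F\in R[q,\hbar]$, let $F_\beta$ be obtained by substituting $\chi+\chi(\beta)\hbar$ for every character $\chi$. We define a $W$-equivariant, $\CC[q,\hbar]$-linear map by
$$\Sigma(F)=\sum_\beta\epsilon(\beta)\,q^{|\beta|}F_\beta\,c_\beta .$$

We use genus $0$, $0+$-stable quasimaps to $N$ with heavy markings and infinitesimally light markings \cite{CK}. Heavy markings carry classes in $H^*(N)$, and light ones carry classes in $H^*([V/G])=R^W$. Double brackets denote generating series with arbitrarily many further light insertions $\mathbf t\in R^W$. Define $\mathbb S_{\mathbf t}$ by
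$$(\mathbb S_{\mathbf t}\gamma,\gamma')=(\gamma,\gamma')+\lla \gamma'/(\hbar-\psi),\gamma\rra,$$
where only stable terms enter the bracket. We need three known results, none of which requires a torus action on $N$.

\begin{itemize}
\item[(Q1)] The big $I$-function factors as $\mathbb I(\mathbf t)=\mathbb S_{\mathbf t}\Upsilon(\mathbf t)$, where $\Upsilon$ contains no negative powers of $\hbar$ \cite[\S4]{CK}.
\item[(Q2)] $\Delta\,\mathbb I(\mathbf t)=\Sigma(e^{\mathbf t/\hbar}\Delta)$. This is Webb's formula \cite[Theorem 1.1.1 and \S6]{We}, in which the factor given by the roots equals $\epsilon(\beta)\Delta_\beta/\Delta$.
\item[(Q3)] If $\mathbb I(0)=1+O(\hbar^{-2})$, the quasimap invariants without light markings equal the Gromov--Witten invariants \cite[\S1.11]{Zh}.
\end{itemize}

The series $\mathbb I(0)$ and $\Upsilon(0)$ are homogeneous of degree $0$, and $\deg q\geq3$. So (Q3) applies, and $\Upsilon(0)=1$. Put $I_f=\hbar\partial_f\mathbb I|_{\mathbf t=0}$, so that $\Delta I_f=\Sigma(f\Delta)$.

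\begin{Lemma}\label{kirwan}
There is a surjective $\CC[q]$-algebra homomorphism $\kappa:R^W[q]\to (QH^*(N),*)$ such that $\mathbb S_0^{-1}I_f\in\kappa(f)+\hbar H^*(N)[[q,\hbar]]$.
\end{Lemma}

\begin{proof}
Define an operator $\hat f$ by $(\hat f\gamma,\gamma')=\lla\gamma,\gamma';f\rra$, with two heavy markings and a light marking carrying $f$. Put $\kappa(f)=\hat f(1)|_{\mathbf t=0}$. It equals $f|_N$ modulo $q$, so $\kappa$ is onto.

A light marking never meets a heavy one. Hence the usual boundary relations hold with one light marking among the chosen points. With three heavy markings and one light marking, the relation from $\overline M_{0,4}$ and (Q3) give $\hat f(\gamma)*\gamma'=\gamma*\hat f(\gamma')$ at $\mathbf t=0$. Thus $\hat f|_{\mathbf t=0}$ is quantum multiplication by $\kappa(f)$.

With two heavy markings and a chosen light marking, $\psi_1$ is the boundary divisor separating the first marking from the other two. This gives $\hbar\partial_f\mathbb S_{\mathbf t}=\mathbb S_{\mathbf t}\circ\hat f$. By (Q2) we have $\hbar^2\partial_g\partial_f\mathbb I|_{\mathbf t=0}=I_{fg}$. Differentiating (Q1) once and twice therefore yields
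$$\mathbb S_0^{-1}I_f=\kappa(f)+O(\hbar),\qquad \mathbb S_0^{-1}I_{fg}=\kappa(g)*\kappa(f)+O(\hbar).$$
Hence $\kappa(fg)=\kappa(g)*\kappa(f)$.
\end{proof}

\begin{thm}\label{presentation}
$QH^*(N(m;d,e))[q^{-1}]$ is the coordinate ring of the scheme $\cB$ of monic polynomials $P,Q$ of degrees $d,e$, up to translation of $t$, satisfying
$$Q^m\equiv(-1)^{d-1+me}q^e\pmod P,\qquad P^m\equiv(-1)^{e-1}q^d\pmod Q.$$
\end{thm}

\begin{proof}
Let $\lambda$ be a coordinate cocharacter which raises one $y_j$ or lowers one $x_i$. Let $\pi_\lambda$ be the product of the $D_{ij}^m$ with $D_{ij}(\lambda)=1$. Up to sign, the elements $\pi_\lambda-\epsilon(\lambda)q^{|\lambda|}$ are the generators of $\mathcal I$. Since $(\pi_\lambda)_\beta\,c_\beta=c_{\beta-\lambda}$, we have
$$\Sigma\big(g\pi_\lambda-\epsilon(\lambda)q^{|\lambda|}g_\lambda\big)=0\qquad\text{for all }g\in R.$$
Write the antisymmetrization of the argument as $f\Delta$, with $f\in R^W[q,\hbar]$. Then $I_f=0$, so $\kappa(f|_{\hbar=0})=0$ by Lemma \ref{kirwan}. After inverting $q$, it follows that $\kappa$ kills every invariant $f$ with $f\Delta\in\mathcal I$. By Proposition \ref{flat}, it induces a surjection $\cO(\cB)\to QH^*(N)[q^{-1}]$ between free $\CC[q^{\pm1}]$-modules of the same rank.
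\end{proof}

Let $\cB_1$ be the fibre at $q=1$. By the grading, $QH^*(N)$ is semisimple if and only if $\cB_1$ is reduced. As a check on the signs, solving the equations for $N(3;2,3)$ gives the characteristic polynomial $h(h^3+1)^2(h^6-35h^3-243)$ for $H*$. This agrees with the eigenvalues in \cite{Me}.

\begin{remark}\label{betti}
The grading makes $\mu_m$ act on $\cB_1$ by scaling the roots. Suppose an element of order $\ell$ fixes $(P,Q)$. One of the two polynomials does not vanish at $0$, so $\ell$ divides $d$ or $e$. If $\gcd(m,de)=1$, the action is therefore free, and the sums $\sum_{j\equiv i \bmod m}b_{2j}(N)$ are all equal. The obstruction used in \cite{BR} is an inequality between these sums, so it says nothing in this case.
\end{remark}

\section{Cuspidal Curves}

Let $C=\CC[t^2,t^3]$ be the ring of polynomials whose derivative vanishes at $0$.

\begin{definition}
A \emph{cuspidal pair} of degrees $(d,e)$ consists of $X,Y\in C$, of degrees $d$ and $e$, such that $X\mid Y^m-1$ and $Y\mid X^m-1$ in the ring $C$.
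\end{definition}

In any commutative ring, these two divisibilities make $X$ and $Y$ comaximal. They are therefore equivalent to the existence of $Z$ with $X^m+Y^m-1=XYZ$. This equation defines a smooth surface $U\subset\mathbb A^3$. Its Poincar\'e residue $\Omega=dX\wedge dY/(XY)$ is regular and nowhere zero.

\begin{Proposition}\label{criterion}
$QH^*(N(m;d,e))$ is semisimple if and only if there is no cuspidal pair of degrees $(d,e)$.
\end{Proposition}

\begin{proof}
Let $\mathcal M$ be the scheme of maps $f=(X,Y,Z):\mathbb A^1\to U$ with $X,Y$ of exact degrees $d,e$. Write $X=\lambda P(t-t_0)$ and $Y=\mu Q(t-t_0)$, where $P,Q$ are monic and the roots of $Q$ sum to zero. This exhibits $\mathcal M$ as the finite \'etale cover of $\mathbb A^1\times\cB$ given by $\mu^{-m}=a$ and $\lambda^{-m}=b$. The grading gives an \'etale cover $\Gm\times\cB_1\to\cB$. So the embedding dimension of $\cB_1$ at the point corresponding to $f$ is $\dim T_f\mathcal M-2$.

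A tangent vector at $f$ is a section $v=(\dot X,\dot Y,\dot Z)$ of $f^*T_U$ with $\deg\dot X\leq d$ and $\deg\dot Y\leq e$. As in the normal bundle argument of \cite{GPS}, consider
$$\Omega(f',v)=\frac{X'\dot Y-Y'\dot X}{XY}.$$
This is a polynomial in $t$ which vanishes at infinity, so it is zero. Hence $v=hf'$ with $h\in\CC(t)$. Put $g=\gcd(X',Y',Z')$. The vector $hf'$ is regular and satisfies the degree bounds exactly when $hg$ is a polynomial of degree at most $\deg g+1$. Thus $\dim T_f\mathcal M=\deg g+2$.

So $\cB_1$ is nonreduced exactly when some $f'$ has a zero. Moving this zero to $t=0$ means that $X,Y,Z\in C$.
\end{proof}

\begin{Corollary}\label{examples}
$QH^*(N(m;d,e))$ is not semisimple in either of the following cases:
\begin{enumerate}
\item $d=2$, and $m$ has an odd divisor $k$ with $5\leq k\leq\min(e,2m-e)$;
\item $2\leq d\leq e-2$ and $e\mid m$.
\end{enumerate}
\end{Corollary}

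\begin{proof}
In case 1, choose $S'\subset\mu_m\setminus\mu_k$ with $(e-k)/2$ elements, which is possible since $k\leq 2m-e$. Take $X=t^2$ and $Y=(1-t^k)\prod_{\zeta\in S'}(1-X/\zeta)$. Then $(Y-1)/X\in C$ because $k\geq5$. Also $Y\mid X^m-1$ in $C$, because $(1-t^k)(1+t^k)=1-X^k$. In case 2, take $X=t^d$ and $Y=1-t^e$.
\end{proof}

\section{The Dimension Vectors $(2,e)$}

Put $n=\min(e,2m-e)$, and let $\omega$ be a primitive cube root of unity. A complex number is called \emph{$2$-integral} if it lies in every valuation ring $(\cO,\mathfrak m)$ of $\CC$ with $2\in\mathfrak m$.

\begin{Lemma}\label{shape}
Suppose that a cuspidal pair of degrees $(2,e)$ exists. Then there are a set $S\subset\mu_m$ of odd cardinality $\nu\leq n$, a $2$-integral number $c$, and polynomials $A,B$ with coefficients integral over $\ZZ[c]$, such that
\begin{equation}\label{main}
\Phi(z):=\prod_{\zeta\in S}(z-\zeta)=(z+c)B(z)^2-A(z)^2 .
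\end{equation}
Here $B$ is monic of degree $(\nu-1)/2\geq\deg A$, and one of the following holds:
\begin{itemize}
\item[(i)] $z(z+c)\mid B$;
\item[(ii)] $m$ is even, $z\mid A$ and $z+c\mid B$.
\end{itemize}
\end{Lemma}

\begin{proof}
After rescaling $t$ we have $X=t^2-c$, and we use $z=X$ as a variable. Write $X^m-1=YY^*$ with $Y^*\in C$. Let $S$ be the set of $\zeta\in\mu_m$ for which $\gcd(Y,X-\zeta)$ is linear, say equal to $t-y_\zeta$. Then $y_\zeta^2=c+\zeta$. With $Q=\prod_{S}(t-y_\zeta)$ we have
$$Y=Q(t)E(z),\qquad Y^*=Q(-t)E^*(z),$$
where $E$ and $E^*$ are coprime polynomials. So $\nu=|S|$ is odd and $\nu\leq n$.

One of $E(-c)$, $E^*(-c)$ is nonzero, and therefore $Q'(0)=0$. The $y_\zeta$ are distinct, so none of them is zero, and $\sum 1/y_\zeta=0$. Write $Q=A(z)+tB(z)$. Then $\Phi=-Q(t)Q(-t)$ gives \eqref{main}, and $B(-c)=Q'(0)=0$.

Suppose $c=0$. Then $(Y^m-1)/t^2\in C$ forces the coefficient $B'(0)E(0)$ of $t^3$ in $Y$ to vanish. Since $Y(0)\neq0$, we get $z^2\mid B$, which is (i).

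Suppose $c=x^2\neq0$, and take $(\cO,\mathfrak m)$ as above. If $c\notin\cO$, then $(y_\zeta/x)^2\equiv1$ modulo $\mathfrak m$. The residue characteristic is $2$, so $y_\zeta/x\equiv1$. This gives $0=\sum x/y_\zeta\equiv\nu\equiv1$, which is absurd. Hence $c$ is $2$-integral.

The elements $y_\zeta\pm x$ are then units of $\cO$, since their product is $\zeta$. Consider
$$\xi=\frac{Y(x)}{Y(-x)}=\frac{A(0)+xB(0)}{A(0)-xB(0)}=\prod_{\zeta\in S}\Big(1-\frac{2x}{y_\zeta+x}\Big).$$
It lies in $\mu_m$ because $X\mid Y^m-1$, and it lies in $1+2\cO$ for every $\cO$. So $(\xi-1)/2$ is an algebraic integer, which forces $\xi=\pm1$. If $\xi=1$ then $B(0)=0$, giving (i). If $\xi=-1$ then $m$ is even and $A(0)=0$, giving (ii).
\end{proof}

The next lemma is a version modulo $2$ of a standard argument on vanishing sums of roots of unity (compare \cite{LL}).

\begin{Lemma}\label{sums}
Let $S\subset\mu_m$ satisfy $\sum_{\zeta\in S}\zeta\in2\ZZ[\mu_m]$. Assume that $m$ has no prime factor $p$ with $5\leq p\leq|S|$. Then $S$ is a disjoint union of pairs $\{\zeta,-\zeta\}$ and triples $\{\zeta,\pm\omega\zeta,\pm\omega^2\zeta\}$. If $m$ is odd, $S$ is a union of cosets of $\mu_3$.
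\end{Lemma}

\begin{proof}
Let $m=p^km_1$, where $p\geq5$ is prime, $k\geq1$ and $p\nmid m_1$. Omitting one element from each coset of $\mu_p$ in $\mu_{p^k}$ leaves a basis of $\ZZ[\mu_m]$ over $\ZZ[\mu_{m_1}]$. Since $|S|<p$, we can choose this basis to contain the $p$-primary components of all elements of $S$. So the hypothesis holds separately for the part of $S$ in each coset of $\mu_{m_1}$.

By induction we may assume $m=2^a3^b$. Put $m_0=\gcd(m,6)$. Coset representatives of $\mu_{m_0}$ in $\mu_m$ form a basis of $\ZZ[\mu_m]$ over $\ZZ[\mu_{m_0}]$, so we may assume $S\subset\mu_6$. Remove the opposite pairs. The remaining elements have distinct nonzero images in $\ZZ[\omega]/2=\mathbb F_4$, and these add up to zero. Hence there are none or three.
\end{proof}

\begin{Lemma}\label{caseone}
Assume that $m$ has no odd divisor $k$ with $5\leq k\leq\nu$. If $m$ is odd or $\nu\leq5$, then case (i) cannot occur.
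\end{Lemma}

\begin{proof}
In case (i) we have $\nu\geq5$, and $A(0)^2=-\Phi(0)$ is a root of unity. Dividing \eqref{main} by $\Phi(0)$ gives
\begin{equation}\label{normalized}
\prod_{\zeta\in S}(1-z/\zeta)=(1+a_1z+a_2z^2+\cdots)^2-z^2(z+c)^3(b_0+b_1z+\cdots)^2,
\end{equation}
with $2$-integral $a_i,b_i$. The coefficient of $z$ shows that $\sum\zeta^{-1}\in2\ZZ[\mu_m]$. So $S$ has the form described in Lemma \ref{sums}.

Let $m$ be odd. Then $3\mid m$, and the left side of \eqref{normalized} is $\prod_{\gamma\in S_3}(1-z^3/\gamma)$, where $S_3=\{\zeta^3:\zeta\in S\}\subset\mu_{m/3}$. The coefficients of $z,z^2,z^3$ give
$$a_1=0,\qquad c^3b_0^2=2a_2,\qquad \sum_{\gamma\in S_3}\gamma^{-1}=3c^2b_0^2+2c^3b_0b_1-2a_3 .$$
For every $(\cO,\mathfrak m)$, the second equation shows $cb_0\in\mathfrak m$, and then the third shows $\sum\gamma^{-1}\in\mathfrak m$. Since $2$ is unramified in $\ZZ[\mu_{m/3}]$, this sum is divisible by $2$. By Lemma \ref{sums}, $S_3$ is a nonempty union of cosets of $\mu_3$. So $9\mid m$ and $\nu\geq9$, contrary to the assumption.

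Now let $\nu=5$, so that $S$ consists of a pair and a triple. Rescaling $z$ by a root of unity preserves the form of \eqref{main}. We may thus take the triple to be $\{1,\omega,\omega^2\}$ or $\{1,-\omega,-\omega^2\}$. Write $A=A_2z^2+A_1z+A_0$. For some root of unity $g$, the polynomial $z^2(z+c)^3-A^2$ equals
$$(z^2-g)(z^3-1)\qquad\text{or}\qquad(z^2-g)(z^3-2z^2+2z-1).$$
In both cases $A_0^2=-g$.

In the first case, comparing coefficients gives $A_1=0$, $3c^2=-g$, $A_2^2=3c$ and $2A_0A_2=1+c^3$. Then $|2A_0A_2|>2>|1+c^3|$, a contradiction.

In the second case we get $A_1=-A_0$, $A_2^2=3c+2$ and
$$3c^2+2A_0A_2=2-g,\qquad c^3-2A_0A_2=g-1.$$
Hence $c^3+3c^2-1=0$. This cubic is irreducible over $\QQ$ and has a root in $(-3,-2)$. After applying an automorphism of $\CC$, we may take $c$ to be that root. Then $3c^2>12$, whereas $|2-g-2A_0A_2|\leq3+2\sqrt7<12$.
\end{proof}

\begin{Lemma}\label{casetwo}
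If $\nu\leq5$, then case (ii) cannot occur.
\end{Lemma}

\begin{proof}
In case (ii) we have $\nu\geq3$. It suffices to show that all roots of $\Psi=(z+c)B^2$ lie on the unit circle. Indeed, $\Psi$ and $\Phi$ are then monic with the same constant term, and both satisfy $F(z)=\Phi(0)z^\nu\overline F(1/z)$. So does their difference $A^2$. If $A\neq0$, this gives $2\operatorname{ord}_0A+2\deg A=\nu$, which is impossible for odd $\nu$. If $A=0$, then $\Phi$ has a multiple root, which is also impossible.

For $\nu=3$ we have $\Psi=(z+c)^3$ and $c^3=\Phi(0)$, so $|c|=1$.

For $\nu=5$, write $B=(z+c)(z+\gamma)$, and rescale $z$ by a root of unity so that $\Phi(0)=c^3\gamma^2=1$. With $\tau=c\gamma$ we have $c=\tau^{-2}$ and $\gamma=\tau^3$. The coefficient of $z$ in \eqref{main} gives
\begin{equation}\label{tau}
3\tau^2+2\tau^{-3}=-\sum_{\zeta\in S}\zeta^{-1}.
\end{equation}
So $\tau^{-1}$ is algebraic and integral away from $2$. As $c$ is $2$-integral, it is an algebraic integer. The coefficients of $B$ are then algebraic integers, hence so is $\gamma$. Thus $\tau$ is a unit. Every conjugate of the right side of \eqref{tau} has modulus at most $5<6-2^{-1/2}$. Therefore every conjugate of $\tau$ has modulus less than $\sqrt2$.

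Suppose that $\tau'\neq\tau$ is conjugate to $\tau$ over $\QQ^{\mathrm{ab}}$. By \eqref{tau},
$$3(\tau+\tau')(\tau\tau')^3=2(\tau^2+\tau\tau'+\tau'^2).$$
So $2$ divides $\tau+\tau'$, and hence also $\tau-\tau'$. The algebraic integer $(\tau^2-\tau'^2)/4$ has all its conjugates in the open unit disc, so it is zero. Then \eqref{tau} gives $\tau^3=\tau'^3$, and so $\tau=\tau'$, a contradiction.

Therefore $\tau\in\QQ^{\mathrm{ab}}$. All conjugates of the algebraic integer $\tau\bar\tau-1$ then lie in $(-1,1)$, so $|\tau|=1$. Hence $|c|=|\gamma|=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The ``only if'' part is Corollary \ref{examples}. Conversely, suppose that $m$ has no odd divisor in $[5,n]$, and that $m$ is odd or $n\leq5$. Lemma \ref{caseone} excludes case (i) of Lemma \ref{shape}. Case (ii) requires $m$ to be even, hence $\nu\leq5$, and Lemma \ref{casetwo} excludes it. So there is no cuspidal pair, and Proposition \ref{criterion} applies.
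\end{proof}

\section{Large Dimension Vectors}\label{large}

All divisibilities in this section are in $C$. Fix $m$. We say that $(d,e)$ is \emph{realized with $r$ roots} if there are $X,Y\in C$ of degrees $d,e$ and subsets $S_1,S_2\subset\mu_m$, each with at most $r$ elements, such that
$$X\ \Big|\ \prod_{\alpha\in S_1}(Y-\alpha),\qquad Y\ \Big|\ \prod_{\beta\in S_2}(X-\beta).$$
Such a pair $(X,Y)$ is cuspidal.

\begin{Lemma}\label{move}
If $(d,e)$ is realized with $r<m$ roots, then $(d,d+e)$ and $(d+e,e)$ are realized with $r+1$ roots.
\end{Lemma}

\begin{proof}
Choose $\zeta\in\mu_m\setminus S_2$. Replace $Y$ by $Y(1-X/\zeta)$, which is congruent to $Y$ modulo $X$, and add $\zeta$ to $S_2$. The other case is symmetric.
\end{proof}

Fix distinct $\alpha_1,\alpha_2,\alpha_3\in\mu_m$ and distinct $\beta_1,\beta_2,\beta_3\in\mu_m$, with $\alpha_1=1$. The substitution in the next lemma comes from a sequence of cluster mutations, but we verify it directly.

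\begin{Lemma}\label{substitution}
Let $u,w\in C$ have positive degrees $d',e'$ with $d'<3e'$. Suppose that
\begin{equation}\label{uw}
u\mid(w^5-1)(w^5-\alpha_2),\qquad w\mid u^5-1.
\end{equation}
Then $(18e'-d',\,23e'-d')$ is realized with $3$ roots.
\end{Lemma}

\begin{proof}
Choose $\lambda,\gamma_2,\gamma_3\in\CC^*$ such that
$$\beta_j=-\lambda\alpha_1\alpha_2\alpha_3\gamma_j\quad(j=2,3),\qquad \beta_1=\lambda(\gamma_2\gamma_3)^3.$$
After eliminating the $\gamma_j$, this only prescribes $\lambda^5$. Put $g_j=w^3-\gamma_ju$ and $g=g_2g_3$, and define
$$X=\frac{\lambda}{u}\prod_{i=1}^3(g-\alpha_iw),\qquad Y=g\cdot\frac{1-X/\beta_1}{w}.$$
Modulo $u$ the product equals $w^3\prod(w^5-\alpha_i)$, which is zero. So $X\in C$.

Since $u$ and $w$ are comaximal, $u$ is invertible modulo $w$ and modulo $g_j$. We find
$$X\equiv\lambda(\gamma_2\gamma_3)^3u^5\equiv\beta_1\pmod w,\qquad X\equiv-\lambda\alpha_1\alpha_2\alpha_3\,w^3/u\equiv\beta_j\pmod{g_j}.$$
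Hence $Y\in C$. Its three factors $(1-X/\beta_1)/w$, $g_2$, $g_3$ divide $X-\beta_1$, $X-\beta_2$, $X-\beta_3$ respectively.

Modulo $X$, the element $w$ is invertible and $wY\equiv g$. Therefore $w^3\prod(Y-\alpha_i)\equiv\prod(g-\alpha_iw)\equiv0$, and $X$ divides $\prod(Y-\alpha_i)$. Finally $\deg g=6e'$, which gives the degrees.
\end{proof}

\begin{Lemma}\label{existence}
Let $d'\equiv2$ and $e'\equiv0\pmod5$ be coprime positive integers with $1\leq d'/e'\leq5/2$. Then \eqref{uw} has a solution in $C$ of degrees $(d',e')$.
\end{Lemma}

\begin{proof}
Write $d'=5d_1+2$ and $e'=5e_1$; note that $d_1\geq1$. Consider the quiver with two sources, with $(m_1,m_2)=(5,2)$ and dimension vector $(d_1,1;e_1)$. Condition \eqref{coprime} holds because $\sum m_sd_s=d'$ is prime to $e_1$. We have
$$2d_1\leq5e_1,\qquad 2\leq2e_1,\qquad 2e_1\leq5d_1+2.$$
So the dimension vector is indivisible and lies in Kac's fundamental region. It is therefore a Schur root \cite{Ka}. A general representation is then stable for the canonical stability \cite[Theorem 6.1]{Sc}, so $M\neq\emptyset$. By Proposition \ref{flat}, $\cB\to\Theta$ is finite and surjective.

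Translate $t$ so that $P_2=t$, and let $\Gamma\subset\cB$ be the locus $a_1=1$. On $\Gamma$ we have $Q(0)^2=a_2=\pm b^{e_1}$, and $b:\Gamma\to\Gm$ is finite and surjective. So $Q(0):\Gamma\to\Gm$ is finite with infinite image, hence surjective. Choose a point of $\Gamma$ with $Q(0)^5=\alpha_2$. At this point, in $\CC[t]$,
$$Q^5\equiv1\pmod{P_1},\qquad Q^5\equiv\alpha_2\pmod t,\qquad t^2P_1^5\equiv b\pmod Q.$$
Put $u=b^{-1/5}t^2P_1(t^5)$ and $w=Q(t^5)$. The two quotients in \eqref{uw} lie in $t^3\CC[t^5]$ and $\CC[t^5]$ respectively, so they belong to $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(1) The pair $u=1-t^5$, $w=t^2$ satisfies \eqref{uw}. By Lemma \ref{substitution}, $(31,41)$ is realized with $3$ roots.

Let $\mathcal E$ be the set of coprime pairs with $d\equiv e\equiv3\pmod{25}$ and $1.3\leq e/d\leq1.32$. For $(d,e)\in\mathcal E$, put $e'=(e-d)/5$ and $d'=18e'-d$, so that $(d,e)=(18e'-d',23e'-d')$. Then $d'$ and $e'$ are coprime, $d'\equiv2$ and $e'\equiv0\pmod5$, and $4/3\leq d'/e'\leq19/8$. By Lemmas \ref{existence} and \ref{substitution}, $(d,e)$ is realized with $3$ roots.

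In both cases Proposition \ref{criterion} gives non-semisimplicity. The set $\mathcal E\subset\mathcal F_m$ consists of the coprime pairs in a sector and in a primitive residue class, so it has positive density.

(2) Run the subtractive Euclidean algorithm, which replaces $(d,e)$ by $(d,e-d)$ if $e>d$ and by $(d-e,e)$ if $d>e$. Its steps form a word in two letters. This word depends only on the slope $e/d$, and it is defined for real slopes too. Fix a finite word $\mathsf w_0$ such that every slope whose word begins with $\mathsf w_0$ lies in $[1.3,1.32]$.

The two letters act on primitive vectors modulo $25$ by elementary matrices. These generate $SL_2(\ZZ/25)$ as a monoid, so the action is transitive. Build a word $\mathsf w$ by treating the primitive vectors modulo $25$ one at a time. For each of them, append letters which carry its current image to $(3,3)$, and then append $\mathsf w_0$. If the word of a coprime pair contains $\mathsf w$, the algorithm passes through $\mathcal E$ while reading $\mathsf w$, whatever the residue at the start of $\mathsf w$.

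Let $\eta_r$ be the measure of the set of slopes in $(0,1)$ whose first $r$ letters do not contain $\mathsf w$. This set is a finite union of intervals. The runs of equal letters are the partial quotients of the slope. The continued fraction of almost every real number contains every finite block, at positions of both parities. Hence $\eta_r\to0$.

Let $m\geq6$ and $r=\lfloor m/2\rfloor-3$. For $(d,e)\in\mathcal F_m$ with $d>1$, write $e=kd+e_0$ with $0<e_0<d$ and $1\leq k\leq m/2$. Suppose that the first $r$ letters of the word of $(d,e_0)$ contain $\mathsf w$. Then $(d,e)$ is obtained from an element of $\mathcal E$ by at most $r+k\leq m-3$ applications of Lemma \ref{move}. So a cuspidal pair of degrees $(d,e)$ exists. Since the Farey fractions $e_0/d$ are equidistributed in $(0,1)$, we conclude that
$$1-\delta_m\leq\frac{m}{m-2}\,\eta_{\lfloor m/2\rfloor-3}\longrightarrow0.\qedhere$$
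\end{proof}

\end{document}
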